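\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}

\title[Stanley's Rank-Minimum Problem beyond Rank Four]
{Counterexamples to Stanley's Lower-Bound Conjecture\\
for Differential Posets beyond Rank Four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Stanley conjectured that no $r$-differential poset has fewer elements of a given rank than $Y^r$, where $Y$ is Young's lattice. Dai, Deng, Shi, Wu and Yang disproved this in rank four for $r\geq3$. We show that, for every $r\geq3$, it also fails in ranks five and six, by at least $(r-2)\lfloor r/3\rfloor$ and $\lfloor r/2\rfloor$ elements respectively. In rank five the condition $r\geq3$ is necessary. The rank-six example coincides with $Y^r$ through rank five. We also obtain a single poset that is smaller than $Y^r$ in all ranks $4\leq n\leq4+(r-3)/16$. In rank $\lfloor r/20\rfloor$ it is smaller by a factor exponential in $r$. The conjecture remains open for $r=1$ and $r=2$.
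\end{abstract}

\maketitle

\section*{Introduction}

Let $p_r(n)$ be the number of $r$-tuples of partitions of total size $n$, which is the size of rank $n$ in $Y^r$. Stanley~\cite[Problem~6]{Stanley1988} proposed that
\begin{equation}\label{eq:stanley}
  \card{P_n}\geq p_r(n)
\end{equation}
for all $r$-differential posets $P$ and all $n$; see also \cite[Question~17]{StanleyZanello2012}. His companion conjecture on the largest rank sizes was proved by Byrnes~\cite{Byrnes2012}. Dai, Deng, Shi, Wu and Yang~\cite{DaiEtAl2026} found, for each $r\geq3$, a poset with $\card{P_4}=p_r(4)-\lfloor r/3\rfloor$. Their poset is continued by reflection, and the saving disappears at once. For $r=3$ its fifth rank has $172$ elements, against $108$ in $Y^3$.

We show that the failure of \eqref{eq:stanley} is not confined to rank four. There are two new finite constructions. The first places a fifth rank with only $107$ elements on top of the example of~\cite{DaiEtAl2026}. The second is independent of that example: it leaves $Y^r$ intact through rank five and reduces rank six by two interacting replacements. Cartesian products of the first construction then violate \eqref{eq:stanley} in each rank $n\geq4$ as soon as $r\geq16n-61$. They also show that \eqref{eq:stanley} cannot be rescued by dividing its right side by a polynomial in $r$ and $n$.

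The theorem is stated in Section~\ref{sec:main}. Sections~\ref{sec:five} and~\ref{sec:six} contain the finite constructions, and Section~\ref{sec:extension} passes to infinite posets. The proof is completed in Section~\ref{sec:general}. Section~\ref{sec:small} treats the low ranks for $r\leq2$.

\section{Differential posets and the main result}\label{sec:main}

In a graded poset $P$, let $d(x)$ be the number of elements covered by $x$, and put $F_P(q)=\sum_n\card{P_n}q^n$.

\begin{definition}
A locally finite graded poset with a least element is \emph{$r$-differential} if it satisfies the following conditions.
\begin{enumerate}
  \item[\textup{(D1)}] Any two distinct elements of equal rank have as many common upper covers as common lower covers.
  \item[\textup{(D2)}] Each element $x$ has exactly $d(x)+r$ upper covers.
\end{enumerate}
A finite graded poset with a least element and top rank $n$ is a \emph{partial $r$-differential poset of rank $n$} if these conditions hold in the ranks below $n$.
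\end{definition}

The product of an $r$-differential and an $s$-differential poset is $(r+s)$-differential, and $Y$ is $1$-differential~\cite{Stanley1988}. The rank series of $Y^r$ is $F_Y^r=\prod_{i\geq1}(1-q^i)^{-r}$. In particular,
\[
  F_Y^3=1+3q+9q^2+22q^3+51q^4+108q^5+221q^6+\cdots.
\]

\begin{theorem}\label{thm:main}
Let $r\geq3$ and $\kappa=\lfloor r/3\rfloor$. There are infinite $r$-differential posets $P^{(r)}$ and $Q^{(r)}$ with the following properties.
\begin{enumerate}
  \item[\textup{(a)}] $\card{P^{(r)}_n}=p_r(n)$ for $n\leq3$, while
  \[
    \card{P^{(r)}_4}=p_r(4)-\kappa,\qquad
    \card{P^{(r)}_5}=p_r(5)-(r-2)\kappa.
  \]
  \item[\textup{(b)}] $\card{P^{(r)}_n}<p_r(n)$ whenever $4\leq n\leq4+(r-3)/16$, and
  \begin{equation}\label{eq:exponential}
    \card{P^{(r)}_n}\leq p_r(n)\exp\left(-\frac{2\kappa}{r^4}\binom n4\right)
    \qquad(4\leq n\leq r/20).
  \end{equation}
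  \item[\textup{(c)}] $Q^{(r)}$ coincides with $Y^r$ through rank five, and
  \[
    \card{Q^{(r)}_6}=p_r(6)-\left\lfloor\frac r2\right\rfloor.
  \]
\end{enumerate}
For $r\leq2$, on the other hand, \eqref{eq:stanley} holds for all $n\leq5$. Thus it fails in rank five if and only if $r\geq3$.
\end{theorem}

The values in (a) for $n\leq4$ are those of~\cite{DaiEtAl2026}. In the range of \eqref{eq:exponential}, the ratio $\card{P^{(r)}_n}/p_r(n)$ tends to zero whenever $n/r^{3/4}\to\infty$. At $n=\lfloor r/20\rfloor$ it is exponentially small in $r$. The general lower bounds of Stanley--Zanello~\cite{StanleyZanello2012} and Nazir--Shah~\cite{NazirShah2026} are weaker than \eqref{eq:stanley} and do not conflict with the theorem.

\section{The finite construction in rank five}\label{sec:five}

\subsection{Lower-cover blocks}

A new rank is specified by the sets of lower covers of its elements, called \emph{blocks}. This is the hypergraph description of \cite[Section~2]{StanleyZanello2012}, also used in~\cite{DaiEtAl2026}. We put it in a form where only the blocks of size at least three have to be listed.

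Fix a partial $r$-differential poset of rank $n\geq1$. Call distinct $x,x'\in P_n$ \emph{adjacent} if they have a common lower cover. This cover is unique. Indeed, by (D1), two common lower covers would themselves have two common lower covers, and descending to rank zero gives a contradiction. Hence $x$ has
\[
  N(x)=\sum_{y\lessdot x}(d(y)+r-1)
\]
neighbours. Put $\tau(x)=N(x)-d(x)-r$, and let $E$ be the number of adjacent pairs.

A \emph{packing} is a family $\Lcal$ of cliques in $P_n$, each of size at least three, no two of which share a pair. Its \emph{weight} at $x$ and its \emph{cost} are
\[
  \sigma_\Lcal(x)=\sum_{x\in B\in\Lcal}(\card B-2),
  \qquad
  \gamma(\Lcal)=\sum_{B\in\Lcal}\binom{\card B-1}{2}.
\]
So a triple gives weight one to each member and costs one. A quadruple gives weight two to each member and costs three.

\begin{lemma}[Completion criterion]\label{lem:completion}
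Let $\Lcal$ be a packing with $\sigma_\Lcal(x)\geq\tau(x)$ for all $x\in P_n$. Take as blocks the members of $\Lcal$, the adjacent pairs lying in no member of $\Lcal$, and $\sigma_\Lcal(x)-\tau(x)$ copies of $\{x\}$ for each $x$. The result is a partial $r$-differential poset of rank $n+1$, with
\begin{equation}\label{eq:count}
  \card{P_{n+1}}=\sum_{x\in P_n}(d(x)+r)-E+\gamma(\Lcal).
\end{equation}
Every extension by one rank arises in this way.
\end{lemma}

\begin{proof}
Condition (D1) in rank $n$ says that the blocks are cliques and that each adjacent pair lies in exactly one of them. In that case $x$ lies in $N(x)-\sigma_\Lcal(x)$ blocks of size at least two, where $\Lcal$ is the family of blocks of size at least three. Condition (D2) then says that $\{x\}$ occurs $\sigma_\Lcal(x)-\tau(x)$ times. To get \eqref{eq:count}, sum the identity
\[
  1=\card B-\binom{\card B}2+\binom{\card B-1}2
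\]
over all blocks.
\end{proof}

\subsection{Indexing ranks three and four}

Let $r=3$. We separate coordinates by semicolons, denote the empty partition by $0$, and omit the commas between parts. As in~\cite{DaiEtAl2026}, the elements of $(Y^3)_3$ are numbered
\[
\begin{array}{rl@{\quad}rl@{\quad}rl@{\quad}rl}
0&(3;0;0)&1&(21;0;0)&2&(111;0;0)&3&(2;1;0)\\
4&(2;0;1)&5&(11;1;0)&6&(11;0;1)&7&(1;2;0)\\
8&(1;11;0)&9&(1;1;1)&10&(1;0;2)&11&(1;0;11)\\
12&(0;3;0)&13&(0;21;0)&14&(0;111;0)&15&(0;2;1)\\
16&(0;11;1)&17&(0;1;2)&18&(0;1;11)&19&(0;0;3)\\
20&(0;0;21)&21&(0;0;111)
\end{array}
\]
We have $d=1$ on $\Theta=\{0,2,12,14,19,21\}$, $d(9)=3$, and $d=2$ on the other fifteen elements.

The partial $3$-differential poset of \cite[Section~2]{DaiEtAl2026} agrees with $Y^3$ through rank three and has fifty elements of rank four. We identify these with their blocks. They are the six singletons from $\Theta$, the eight sets
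\begin{gather*}
 Z=\{1,3,4\},\qquad a=\{0,1\},\qquad b=\{1,2\},\qquad v=\{5,6\},\\
 t_{11}=\{15,17\},\quad t_{12}=\{15,18\},\quad
 t_{21}=\{16,17\},\quad t_{22}=\{16,18\},
\end{gather*}
and the following thirty-six sets:
\[
\begin{array}{llll}
T=\{3,5,9\}&T'=\{4,6,9\}&K=\{5,7,8\}&K'=\{6,10,11\}\\
S_1=\{7,9,15\}&S'_1=\{9,10,17\}&S_2=\{8,9,16\}&S'_2=\{9,11,18\}\\
H=\{13,15,16\}&H'=\{17,18,20\}&c=\{0,3\}&c'=\{0,4\}\\
u=\{1,5\}&u'=\{1,6\}&w=\{2,5\}&w'=\{2,6\}\\
e_1=\{3,7\}&e'_1=\{4,10\}&e_2=\{3,8\}&e'_2=\{4,11\}\\
f_1=\{7,12\}&f'_1=\{10,19\}&f_2=\{8,14\}&f'_2=\{11,21\}\\
g_1=\{12,15\}&g'_1=\{17,19\}&g_2=\{14,16\}&g'_2=\{18,21\}\\
h_1=\{12,13\}&h'_1=\{19,20\}&h_2=\{13,14\}&h'_2=\{20,21\}\\
k_1=\{7,13\}&k'_1=\{10,20\}&k_2=\{8,13\}&k'_2=\{11,20\}
\end{array}
\]
Equivalently, this rank is obtained by applying Lemma~\ref{lem:completion} to the eleven triples in the list.

Two rank-four elements are adjacent exactly when they intersect as sets, and $\tau(x)=\sum_{y\in x}(d(y)+1)-3$. Therefore $\tau$ takes the following values:
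\begin{itemize}
\item $7$ on the triples containing $9$, and $6$ on the other triples;
\item $3$ on the pairs disjoint from $\Theta$, and $2$ on the other pairs;
\item $-1$ on the singletons.
\end{itemize}

\subsection{A fifth rank with 107 elements}

We write a set of rank-four elements by juxtaposing its members. Let $\Lcal$ consist of the four quadruples
\[
  TS_1S'_1S'_2,\qquad KS_1e_1f_1,\qquad TKS_2e_2,\qquad T'K'S'_2e'_2
\]
and the forty-one triples
\[
\begin{array}{lllllll}
HS_1k_1&HS_2k_2&Hg_1h_1&Hg_2h_2&S_2f_2g_2&f_1h_1k_1&TZc\\
H'S'_1k'_1&H'S'_2k'_2&H'g'_1h'_1&H'g'_2h'_2&S'_2f'_2g'_2&f'_1h'_1k'_1&T'Zc'\\
Ze_1e_2&Tuw&Kuv&Ht_{11}t_{21}&Ht_{12}t_{22}&S_1g_1t_{12}&S_2S'_1t_{21}\\
Ze'_1e'_2&T'u'w'&K'u'v&H't_{11}t_{12}&H't_{21}t_{22}&S'_1g'_1t_{11}&S_2S'_2t_{22}\\
T'S_1S_2&Kk_1k_2&f_2h_2k_2&T'S'_1e'_1&K'S'_1f'_1&K'e'_1k'_1&K'f'_2k'_2\\
h'_1h'_2k'_2&TT'v&Zab&Zuu'&acc'&bww'
\end{array}
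\]

\subsection{Verification}

In each member of $\Lcal$ the named sets intersect pairwise, so each member is a clique. The next two tables list, for each of the forty-four named elements $x$, the sets $B\setminus\{x\}$ with $x\in B\in\Lcal$.
\[
\begin{array}{c|c|l}
\tau&x&B\setminus\{x\}\\ \hline
7&T&S_1S'_1S'_2,\ KS_2e_2,\ T'v,\ Zc,\ uw\\
7&T'&K'S'_2e'_2,\ S_1S_2,\ S'_1e'_1,\ Tv,\ Zc',\ u'w'\\
7&S_1&TS'_1S'_2,\ Ke_1f_1,\ T'S_2,\ Hk_1,\ g_1t_{12}\\
7&S_2&TKe_2,\ T'S_1,\ S'_1t_{21},\ S'_2t_{22},\ Hk_2,\ f_2g_2\\
7&S'_1&TS_1S'_2,\ S_2t_{21},\ T'e'_1,\ K'f'_1,\ H'k'_1,\ g'_1t_{11}\\
7&S'_2&TS_1S'_1,\ T'K'e'_2,\ S_2t_{22},\ H'k'_2,\ f'_2g'_2\\ \hline
6&K&S_1e_1f_1,\ TS_2e_2,\ k_1k_2,\ uv\\
6&K'&T'S'_2e'_2,\ S'_1f'_1,\ e'_1k'_1,\ f'_2k'_2,\ u'v\\
6&H&S_1k_1,\ S_2k_2,\ g_1h_1,\ g_2h_2,\ t_{11}t_{21},\ t_{12}t_{22}\\
6&H'&S'_1k'_1,\ S'_2k'_2,\ g'_1h'_1,\ g'_2h'_2,\ t_{11}t_{12},\ t_{21}t_{22}\\
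6&Z&Tc,\ T'c',\ e_1e_2,\ e'_1e'_2,\ ab,\ uu'
\end{array}
\]
\[
\begin{array}{c|c|l|c|l}
\tau&x&B\setminus\{x\}&x&B\setminus\{x\}\\ \hline
3&e_1&KS_1f_1,\ Ze_2&e'_1&T'S'_1,\ K'k'_1,\ Ze'_2\\
3&e_2&TKS_2,\ Ze_1&e'_2&T'K'S'_2,\ Ze'_1\\
3&k_1&HS_1,\ Kk_2,\ f_1h_1&k'_1&H'S'_1,\ K'e'_1,\ f'_1h'_1\\
3&k_2&HS_2,\ Kk_1,\ f_2h_2&k'_2&H'S'_2,\ K'f'_2,\ h'_1h'_2\\
3&u&Tw,\ Kv,\ Zu'&u'&T'w',\ K'v,\ Zu\\
3&t_{11}&Ht_{21},\ H't_{12},\ S'_1g'_1&t_{12}&Ht_{22},\ H't_{11},\ S_1g_1\\
3&t_{21}&Ht_{11},\ H't_{22},\ S_2S'_1&t_{22}&Ht_{12},\ H't_{21},\ S_2S'_2\\
3&v&TT',\ Ku,\ K'u'&&\\ \hline
2&a&Zb,\ cc'&b&Za,\ ww'\\
2&c&TZ,\ ac'&c'&T'Z,\ ac\\
2&w&Tu,\ bw'&w'&T'u',\ bw\\
2&f_1&KS_1e_1,\ h_1k_1&f'_1&K'S'_1,\ h'_1k'_1\\
2&f_2&S_2g_2,\ h_2k_2&f'_2&S'_2g'_2,\ K'k'_2\\
2&g_1&Hh_1,\ S_1t_{12}&g'_1&H'h'_1,\ S'_1t_{11}\\
2&g_2&Hh_2,\ S_2f_2&g'_2&H'h'_2,\ S'_2f'_2\\
2&h_1&Hg_1,\ f_1k_1&h'_1&H'g'_1,\ f'_1k'_1,\ h'_2k'_2\\
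2&h_2&Hg_2,\ f_2k_2&h'_2&H'g'_2,\ h'_1k'_2
\end{array}
\]
No symbol occurs twice in the entry of any $x$, so $\Lcal$ is a packing. The tables also show that $\sigma_\Lcal=\tau$ on the named elements, except that $\sigma_\Lcal=\tau+1$ at $f_1$ and $h'_1$. On the six singletons, $\sigma_\Lcal=0>\tau$. Thus Lemma~\ref{lem:completion} applies. We have
\begin{gather*}
  \sum_{x\in P_4}(d(x)+3)=6\cdot4+33\cdot5+11\cdot6=255,\\
  E=6\binom42+15\binom52+\binom62=201,\qquad
  \gamma(\Lcal)=41+4\cdot3=53.
\end{gather*}
The new rank has $255-201+53=107$ elements, which proves the following.

\begin{proposition}\label{prop:five}
There is a partial $3$-differential poset of rank five with rank sizes $1,3,9,22,50,107$.
\end{proposition}

\section{The finite construction in rank six}\label{sec:six}

We now keep ranks zero through five of $Y^r$. Two elements of $(Y^r)_5$ are adjacent exactly when their join, the coordinatewise union of diagrams, has rank six. The block of that join is the only block of $Y^r$ containing both.

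Let $\Lcal_0$ be the packing formed by the rank-six blocks of $Y^r$ of size at least three. By Lemma~\ref{lem:completion}, $\sigma_{\Lcal_0}\geq\tau$ everywhere. The partitions $33$ and $222$ cover only $32$ and $221$ respectively. Hence
\begin{equation}\label{eq:spare}
  \sigma_{\Lcal_0}(x)\geq\tau(x)+1
  \quad\text{if some coordinate of $x$ is $32$ or $221$.}
\end{equation}

Each of the two replacements below is attached to an ordered pair of coordinates. The symbol $(\lambda;\mu)$ denotes the element with $\lambda$ in the first of these, $\mu$ in the second, and all other coordinates empty. A star marks a rank-six element with exactly two lower covers. The block of such an element is not in $\Lcal_0$.

\subsection{The first replacement}

Let $\Rcal_1\subset\Lcal_0$ consist of the blocks of
\[
  (41;1),\ (32;1),\ (311;1),\ (221;1),\ (2111;1),\ (31;2),\ (211;2).
\]
These are seven triples. They will be replaced by the following family $\Acal_1$.
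\[
\begin{array}{l|l}
\text{Member of }\Acal_1&\text{Joins of its pairs}\\ \hline
\{(31;1),(22;1),(211;1),(21;2)\}&(32;1),\ (311;1),\ (221;1),\\
&(31;2),\ (211;2),\ (22;2)^*\\
\{(31;1),(4;1),(3;2)\}&(41;1),\ (31;2),\ (4;2)^*\\
\{(211;1),(1111;1),(111;2)\}&(2111;1),\ (211;2),\ (1111;2)^*\\
\{(31;1),(41;0),(311;0)\}&(41;1),\ (311;1),\ (411;0)^*\\
\{(211;1),(2111;0),(311;0)\}&(2111;1),\ (311;1),\ (3111;0)^*
\end{array}
\]
Both families have cost seven. Their nonzero weights are as follows.
\begin{equation}\label{eq:weights1}
\begin{array}{l|cc}
x&\sigma_{\Rcal_1}(x)&\sigma_{\Acal_1}(x)\\ \hline
(31;1),\ (211;1)&4&4\\
(22;1),\ (21;2)&2&2\\
(41;0),\ (2111;0),\ (4;1),\ (1111;1),\ (3;2),\ (111;2)&1&1\\
(32;0),\ (221;0)&1&0\\
(311;0)&1&2
\end{array}
\end{equation}

\subsection{The second replacement}

Let $\Rcal_2\subset\Lcal_0$ consist of the block of $(21;21)$, which is a quadruple, and the eleven triples that are the blocks of
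\begin{gather*}
 (321;0),\ (32;1),\ (311;1),\ (221;1),\ (21;3),\ (21;111),\\
 (2;31),\ (11;31),\ (2;211),\ (11;211),\ (1;311).
\end{gather*}
They will be replaced by the following family $\Acal_2$.
\[
\begin{array}{l|l}
\text{Member of }\Acal_2&\text{Joins of its pairs}\\ \hline
\{(1;31),(1;211),(2;21),(11;21)\}&(21;21),\ (1;311),\ (2;31),\\
&(11;31),\ (2;211),\ (11;211)\\
\{(32;0),(311;0),(31;1)\}&(321;0),\ (32;1),\ (311;1)\\
\{(221;0),(311;0),(211;1)\}&(321;0),\ (221;1),\ (311;1)\\
\{(31;1),(22;1),(211;1)\}&(32;1),\ (221;1),\ (311;1)\\
\{(22;1),(21;2),(21;11)\}&(21;21),\ (22;2)^*,\ (22;11)^*\\
\{(21;2),(2;3),(2;21)\}&(21;21),\ (21;3),\ (2;31)\\
\{(21;2),(11;3),(11;21)\}&(21;21),\ (21;3),\ (11;31)\\
\{(21;11),(2;111),(2;21)\}&(21;21),\ (21;111),\ (2;211)\\
\{(21;11),(11;111),(11;21)\}&(21;21),\ (21;111),\ (11;211)\\
\{(1;31),(2;3),(11;3)\}&(21;3),\ (2;31),\ (11;31)\\
\{(1;211),(2;111),(11;111)\}&(21;111),\ (2;211),\ (11;211)
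\end{array}
\]
This time $\gamma(\Rcal_2)=14$ and $\gamma(\Acal_2)=13$. The nonzero weights are as follows.
\begin{equation}\label{eq:weights2}
\begin{array}{l|cc}
x&\sigma_{\Rcal_2}(x)&\sigma_{\Acal_2}(x)\\ \hline
(2;21),\ (11;21)&4&4\\
(21;2),\ (21;11),\ (1;31),\ (1;211)&3&3\\
(311;0),\ (31;1),\ (22;1),\ (211;1)&2&2\\
(2;3),\ (11;3),\ (2;111),\ (11;111)&2&2\\
(32;0),\ (221;0)&2&1\\
(0;311)&1&0
\end{array}
\end{equation}

\subsection{Combining the replacements}

The second replacement lowers the cost, but it loses a unit of weight at $(0;311)$ that \eqref{eq:spare} does not cover. The first replacement can restore that unit at no cost, provided a third coordinate is available.

\begin{proposition}\label{prop:six}
For $r\geq3$, the poset $(Y^r)_{\leq5}$ extends to a partial $r$-differential poset with $p_r(6)-\lfloor r/2\rfloor$ elements of rank six.
\end{proposition}

\begin{proof}
Choose $\lfloor r/2\rfloor$ disjoint ordered pairs $(j,i)$ of coordinates. For each one, choose any coordinate $l\notin\{i,j\}$. Perform the first replacement on $(i,l)$ and the second on $(j,i)$. Let $\Lcal$ be the family obtained from $\Lcal_0$ by all these replacements.

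Say that a replacement \emph{uses} its starred elements and the elements whose blocks it removes. The support of an element is its set of nonempty coordinates. An element used by the first replacement on $(i,l)$ has support $\{i\}$ or $\{i,l\}$, and at least four of its six cells lie in coordinate $i$. An element used by the second replacement on $(j,i)$ has support $\{j\}$ or $\{i,j\}$. The chosen pairs are disjoint, and $\{i,l\}$ is not one of them. Hence no element is used by two replacements.

By the tables of joins, every inserted set is a clique, and the join of each of its pairs is used by the replacement that inserts it. Such a pair therefore lies in no retained member of $\Lcal_0$ and in no set inserted by another replacement. Within $\Acal_1$, and within $\Acal_2$, any two members share at most one element. So $\Lcal$ is a packing.

By \eqref{eq:weights1} and \eqref{eq:weights2}, the two changes of weight at the element $311$ of coordinate $i$ cancel. The only other changes are losses of one unit at the elements $32$ and $221$ of coordinates $i$ and $j$. Each of these elements loses only once, so \eqref{eq:spare} gives $\sigma_\Lcal\geq\tau$. Finally, $\gamma(\Lcal)=\gamma(\Lcal_0)-\lfloor r/2\rfloor$, and the assertion follows from Lemma~\ref{lem:completion}.
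\end{proof}

\section{Extension to an infinite poset}\label{sec:extension}

We use Wagner's reflection construction; see \cite[Proposition~6.1]{Stanley1988}.

\begin{proposition}[Reflection extension]\label{prop:reflection}
A partial $r$-differential poset of rank $n\geq1$ is the initial segment of an infinite $r$-differential poset $P$ with
\[
  \card{P_{m+1}}=r\card{P_m}+\card{P_{m-1}}\qquad(m\geq n).
\]
\end{proposition}

\begin{proof}
Given the ranks up to $m$, take as new blocks the set of upper covers of each $y\in P_{m-1}$, together with $r$ copies of every singleton in $P_m$. An element $x$ lies in $d(x)+r$ blocks. Two distinct elements share one block for each common lower cover. Thus (D1) and (D2) hold in rank $m$, and the step can be repeated indefinitely.
\end{proof}

Let $Q^{(r)}$ be the extension of the poset in Proposition~\ref{prop:six}. This proves Theorem~\ref{thm:main}(c).

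Let $X$ be the extension of the poset in Proposition~\ref{prop:five}, and put $\alpha_j=\card{X_j}$. Then $\alpha_6=371$ and $\alpha_7=1220$, and
\begin{equation}\label{eq:difference}
  F_X-F_Y^3=-q^4-q^5+150q^6+\sum_{j\geq7}(\alpha_j-p_3(j))q^j.
\end{equation}
The initial values and the recurrence $\alpha_{j+1}=3\alpha_j+\alpha_{j-1}$ for $j\geq5$ also give
\begin{equation}\label{eq:alpha}
  3p_1(j)\leq3\cdot2^{j-1}\leq\alpha_j\leq3(10/3)^{j-1}\qquad(j\geq1).
\end{equation}
The first inequality holds because $j$ has $2^{j-1}$ compositions.

\section{The construction for every $r\geq3$}\label{sec:general}

Define
\[
  P^{(r)}=X^\kappa\times Y^{r-3\kappa}.
\]
This poset is $r$-differential. By \eqref{eq:difference}, $F_X/F_Y^3=1-q^4+2q^5+O(q^6)$. Hence
\[
  F_{P^{(r)}}=F_Y^r\bigl(1-\kappa q^4+2\kappa q^5+O(q^6)\bigr).
\]
Since $p_r(1)=r$, this proves Theorem~\ref{thm:main}(a).

For part (b) we need to compare neighbouring ranks in a product. Write $\Phi[m]$ for the coefficient of $q^m$ in a series $\Phi$, and $\preceq$ for coefficientwise inequality.

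\begin{lemma}\label{lem:ratio}
Let $\Phi=F_X^iF_Y^l$, where $i,l\geq0$ and $s=3i+l\geq1$. For $m\geq0$ and $j\geq1$,
\begin{equation}\label{eq:down}
  \Phi[m-j]\leq(m/s)^j\,\Phi[m].
\end{equation}
If $m\leq s/20$, then also
\begin{equation}\label{eq:up}
  (m+1)\Phi[m+1]\leq\tfrac{36}{25}\,s\,\Phi[m].
\end{equation}
\end{lemma}

\begin{proof}
The sequences $p_1(j)$ and $\alpha_j$ are nondecreasing, and the latter begins $1,3,9$. Hence $F_Y\preceq F_Y'$ and $3F_X\preceq F_X'$. The product rule gives $s\Phi\preceq\Phi'$, that is, $s\Phi[m-1]\leq m\Phi[m]$. Iterating this proves \eqref{eq:down}.

Both $F_X$ and $F_Y$ have constant term one and nonnegative coefficients, and $3F_Y'\preceq F_X'$ by \eqref{eq:alpha}. Therefore
\[
  \Phi'\preceq(iF_X'+lF_Y')\Phi\preceq\tfrac s3F_X'\Phi.
\]
If $m\leq s/20$, then \eqref{eq:down} bounds the coefficient of $q^m$ on the right by $\frac s3F_X'(\frac1{20})\Phi[m]$. Finally, \eqref{eq:alpha} gives $F_X'(\frac1{20})\leq3(1-\frac16)^{-2}=3\cdot\frac{36}{25}$.
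\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
For $r=3$ only $n=4$ is concerned, and it is covered by (a). Let $r>3$. We exchange the factors $Y^3$ for $X$ one at a time. Put
\[
  \Phi_i=F_X^iF_Y^{r-3i}\quad(0\leq i\leq\kappa),\qquad
  \Psi_i=F_X^iF_Y^{r-3-3i}\quad(0\leq i<\kappa).
\]
Then $\Phi_0[n]=p_r(n)$, $\Phi_\kappa[n]=\card{P^{(r)}_n}$, and $\Phi_{i+1}-\Phi_i=(F_X-F_Y^3)\Psi_i$.

Suppose that $n\geq4$ and $(n-4)/(r-3)\leq\xi\leq1/16$. By \eqref{eq:down}, we have $\Psi_i[n-j]\leq\xi^{j-4}\Psi_i[n-4]$ for $j>4$. In \eqref{eq:difference}, discard $-q^5$ and the terms $-p_3(j)q^j$ with $j\geq7$. This gives
\begin{equation}\label{eq:step}
  \Phi_{i+1}[n]\leq\Phi_i[n]-(1-\eta(\xi))\Psi_i[n-4],
\end{equation}
where
\[
  \eta(\xi)=150\xi^2+\sum_{j\geq7}\alpha_j\xi^{j-4}
  =150\xi^2+\frac{\xi^3(1220+371\xi)}{1-3\xi-\xi^2}.
\]
We have $\eta(1/16)<0.97$ and $\Psi_i[n-4]>0$. Every exchange therefore strictly decreases rank $n$ when $n\leq4+(r-3)/16$, which is the first assertion.

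Now let $4\leq n\leq r/20$. We may take $\xi=1/20$, for which $\eta(\xi)<0.56$. By \eqref{eq:alpha}, $F_Y(1/20)\leq19/18$. Since $\Phi_i=F_Y^3\Psi_i$, inequality \eqref{eq:down} yields
\[
  \Phi_i[n-4]\leq(19/18)^3\,\Psi_i[n-4].
\]
Applying \eqref{eq:up} for $m=n-4,\dots,n-1$, we obtain
\[
  24\binom n4\Phi_i[n]\leq\Bigl(\frac{36r}{25}\Bigr)^4\Phi_i[n-4]
  \leq5.1\,r^4\,\Psi_i[n-4].
\]
As $0.44\cdot24/5.1>2$, substitution in \eqref{eq:step} gives
\[
  \Phi_{i+1}[n]\leq\left(1-\frac2{r^4}\binom n4\right)\Phi_i[n]
  \leq\exp\left(-\frac2{r^4}\binom n4\right)\Phi_i[n].
\]
Multiplying over $0\leq i<\kappa$ proves \eqref{eq:exponential}.
\end{proof}

\section{The cases $r=1$ and $r=2$}\label{sec:small}

It remains to prove the last assertion of Theorem~\ref{thm:main}. Let $P$ be any $r$-differential poset. Put $\rho_n=\card{P_n}$ and
\[
  A_n=\sum_{z\in P_n}d(z),\qquad
  C_n=\sum_{z\in P_n}\binom{d(z)}2,\qquad
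  W_n=\sum_{z\in P_n}\frac{(d(z)-2)(d(z)-3)}2.
\]
Comparing summands shows that $3\rho_n=2A_n-C_n+W_n$. Counting cover relations gives $A_n=A_{n-1}+r\rho_{n-1}$. Counting the adjacent pairs of $P_{n-1}$ from above and from below gives
\[
  C_n=C_{n-2}+rA_{n-2}+\binom r2\rho_{n-2}\qquad(n\geq2).
\]
The initial values are $A_0=C_0=C_1=0$, $\rho_0=1$ and $\rho_1=r$.

We claim that $W_n\geq2r$ for $n\geq2$. The argument uses threads, as in \cite{Miller2013,GaetzVenkataramana2020}. Call $x$ \emph{thin} if the elements below it form a chain. An element of rank one has $r-1$ neighbours and $r+1$ upper covers, so at least two of those covers have no other lower cover. A thin element of higher rank has $r$ neighbours and $r+1$ upper covers, so it has at least one thin upper cover. Each rank $n\geq2$ therefore contains at least $2r$ thin elements. Each contributes one to $W_n$, and no summand of $W_n$ is negative. This proves the claim.

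The recurrences give the following values of $2A_n-C_n$.
\[
\begin{array}{c|cccc}
&n=2&n=3&n=4&n=5\\ \hline
r=1&4&3+2\rho_2&2+2\rho_2+2\rho_3&1+\rho_2+2\rho_3+2\rho_4\\
r=2&11&6+4\rho_2&-1+3\rho_2+4\rho_3&-6+3\rho_3+4\rho_4
\end{array}
\]
Apply $3\rho_n\geq2A_n-C_n+2r$ successively, rounding up at each step. For $r=1$, the numbers $\rho_2,\dots,\rho_5$ are at least $2,3,5,7$. For $r=2$, they are at least $5,10,20,36$. These are the rank sizes of $Y$ and $Y^2$, and the proof of Theorem~\ref{thm:main} is complete.

Two questions are left open. We have not decided whether \eqref{eq:stanley} holds in all ranks when $r=1$ or $r=2$. Nor have we decided whether, for some fixed $r$, it fails in infinitely many ranks.

\end{document}
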